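\documentclass{amsart}

\usepackage{amssymb}
\newtheorem{theorem}{Theorem}

\title{A short proof that cancellation does not imply stable rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Toms proved that a simple, separable, nuclear and stably finite $C^*$-algebra can have
cancellation of projections without having stable rank one. We give a short, self-contained
proof. Our example is a limit of matrix algebras over contractible spaces, so cancellation is
automatic, and a Chern class calculation shows that its invertible elements are not dense.
\end{abstract}

\maketitle

\section{Introduction}

The stable rank $\mathrm{sr}(A)$ of a unital $C^*$-algebra $A$, defined by Rieffel in
\cite{R}, is the least $n$ for which the $n$-tuples generating $A$ as a left ideal are dense
in $A^n$, and is infinite if there is no such $n$. It equals one exactly when the invertible
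elements are dense in $A$ (\cite[Proposition 3.1]{R}).

Write $D(A)$ for the semigroup of Murray--von Neumann classes of projections in matrices over
$A$. When this semigroup is cancellative, $A$ is said to have cancellation of projections.
Blackadar proved that this property follows from stable rank one, and is equivalent to it for
algebras of real rank zero (see \cite[Section 6.5]{B}). After Villadsen found simple, stably
finite $C^*$-algebras of higher stable rank (\cite{V2}), Toms showed that such an algebra can
still have cancellation (\cite{T2}). His example is a limit of generalised mapping tori, whose
construction, $\mathrm{K}$-theory and stable rank are the subject of a separate paper
(\cite{T1}). He obtains cancellation by a patching argument, which draws on the stability
theorem for vector bundles, Nistor's formula for the stable rank of a homogeneous algebra, and
Rieffel's stability theorem for $\mathrm{K}_1$. We know of no other proof in the literature.

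Here we prove Toms's theorem with a different example, for which none of those results is
needed. Apart from basic facts about inductive limits, the argument uses only textbook
properties of vector bundles and Chern classes. The first sentence below is the theorem of
\cite{T2}; the second comes from our construction.

\begin{theorem}
There exists a unital $C^*$-algebra $A$ which is simple, separable, nuclear and stably finite,
has cancellation of projections, and satisfies $\mathrm{sr}(A)>1$. One may take $A$ to be an
inductive limit of algebras $\mathrm{C}(X_i,\mathrm{M}_{n_i})$, with each $X_i$ a contractible
compact metrisable space.
\end{theorem}

\noindent
Over a contractible space, projections are classified by rank, so cancellation takes no work.
The issue is that a simple unital limit of such algebras has stable rank one whenever the
connecting maps are diagonal (\cite{EHT}). We therefore twist the summands of a diagonal map by
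line bundles \emph{whose direct sum is trivial}. When all the summands are evaluated at the same
point the twisting disappears, and so the twisted map extends over a cone. The base of the cone
carries the obstruction to stable rank one.

\vspace{2mm}
\noindent
{\it Attribution.} The idea of keeping the coordinate function of a disc away from the
invertibles, by twisting point evaluations so that an Euler class survives, is Villadsen's
(\cite{V2}). So is the use of Cartesian powers to propagate an Euler class (\cite{V1}). The two
devices are also combined in \cite{T4}. Contractible spectra were used to hide an obstruction
from $\mathrm{K}$-theory in \cite{T3}, where the algebras have stable rank one. What we add is
the twisting by a full flag and its extension over the cone.

\section{The proof of the main result}

\begin{proof}
We construct $A$, and then check cancellation, simplicity and the stable rank in turn.

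\medskip
\noindent
{\it The algebra.}
Let $F_n$ be the flag manifold of all tuples $p=(p_0,\ldots,p_n)$ of mutually orthogonal rank
one projections in $\mathrm{M}_{n+1}$. It is compact and connected, and $p_0+\cdots+p_n=1$ for
every $p\in F_n$. Let $X_1$ be the closed unit disc $\mathbb{D}\subseteq\mathbb{C}$, and let
$n_1=1$. Given $X_i$ and $n=n_i$, put $n_{i+1}=n(n+1)$, and let $X_{i+1}$ be the cone obtained
from
\[
[0,1]\times F_n\times X_i^{\,n}
\]
by collapsing $\{0\}\times F_n\times X_i^{\,n}$ to a point. Each $X_i$ is compact, metrisable
and contractible. Set $A_i=\mathrm{C}(X_i,\mathrm{M}_{n_i})$.

Fix a flag $e\in F_n$ and regard $X_i$ as a subspace of $X_{i+1}$ via
$x\mapsto(1,e,x,\ldots,x)$. Choose points $w_j\in X_j$ so that every non-empty relatively open
subset of every $X_i$ contains $w_j$ for infinitely many $j$. (Take a countable dense subset of
each $X_i$, and list their union with every point repeated infinitely often. Then insert copies
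of $0\in X_1$ as needed to make the $j$th term lie in $X_j$.)

For each $i$, choose a homotopy $h_t:X_i\to X_i$ with $h_0\equiv w_i$ and $h_1=\mathrm{id}$.
With $n=n_i$ and $\mathrm{M}_{n_{i+1}}=\mathrm{M}_n\otimes\mathrm{M}_{n+1}$, define
$\phi_i:A_i\to A_{i+1}$ by
\begin{equation}\label{phi}
\phi_i(f)(t,p,x_1,\ldots,x_n)=f(w_i)\otimes p_0+\sum_{k=1}^n f(h_t(x_k))\otimes p_k .
\end{equation}
At $t=0$ the right side equals $f(w_i)\otimes1$, whatever the other variables are, so it does
define a continuous function on the cone. Since the $p_k$ are orthogonal projections with sum
$1$, the map $\phi_i$ is a unital $*$-homomorphism. Two properties can be read off from
\eqref{phi}:
\begin{enumerate}
\item[(i)] if $x\in X_i$ and $f(x)\neq0$, then $\phi_i(f)(x)\neq0$;
\item[(ii)] if $f(w_i)\neq0$, then $\phi_i(f)$ vanishes nowhere on $X_{i+1}$.
\end{enumerate}
Let $A=\varinjlim(A_i,\phi_i)$. This algebra is unital, separable and nuclear, because each
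$A_i$ is. By (i) the $\phi_i$ are injective, so we may view the $A_i$ as subalgebras of $A$.

\medskip
\noindent
{\it Cancellation and stable finiteness.}
Vector bundles over a contractible compact space are trivial, so rank identifies $D(A_i)$ with
$\mathbb{Z}^+=\{0,1,2,\ldots\}$. The map $\phi_i$ multiplies ranks by $n_{i+1}/n_i$. As $D$
commutes with inductive limits (\cite[Section 5.2]{B}),
\[
D(A)\cong\bigcup_{i}\frac{1}{n_i}\,\mathbb{Z}^+\subseteq\mathbb{Q},
\]
which is cancellative. If $v$ is an isometry in a matrix algebra over $A$, then
$[1]+[1-vv^*]=[1]$, and cancellation gives $vv^*=1$. Thus $A$ is stably finite.

\medskip
\noindent
{\it Simplicity.}
A non-zero closed ideal $I$ of $A$ contains a non-zero element $f$ of some $A_i$. Choose
$j\geq i$ with $w_j\in X_i$ and $f(w_j)\neq0$. By (i), the image of $f$ in $A_j$ is non-zero at
$w_j$. By (ii), its image in $A_{j+1}$ vanishes nowhere, and so lies in no proper closed ideal
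of $A_{j+1}$. Hence $1\in I$.

\medskip
\noindent
{\it Stable rank.}
Let $a\in A_1$ be the function $a(z)=z$, and let $a_i$ be its image in $A_i$. We will show that
no invertible element of $A$ is at distance less than one from $a$.

Cohomology is taken with rational coefficients, and a bundle or class on one factor of a
product is identified with its pullback. We use the K\"unneth formula and the following standard
facts (\cite[Chapter 17]{H}, \cite[Sections 20 and 21]{BT}).

\begin{enumerate}
\item[] The total Chern class $c=1+c_1+c_2+\cdots$ is natural, it satisfies
$c(\xi\oplus\eta)=c(\xi)c(\eta)$, and $c_k(\xi)=0$ for $k>\mathrm{rank}(\xi)$. The first Chern
class of the tautological line bundle over $\mathbb{CP}^n$, or of its dual, has non-zero $n$th
power. The projection from the bundle of full flags in a complex vector bundle to its base is
injective on cohomology (the splitting principle).
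\end{enumerate}

\noindent
Let $\gamma_k$ be the line bundle over $F_n$ with fibre $p_k\mathbb{C}^{n+1}$ at $p$. The map
$p\mapsto p_0$ from $F_n$ to $\mathbb{CP}^n$ pulls the tautological bundle back to $\gamma_0$,
and exhibits $F_n$ as the bundle of full flags in the orthogonal complement of the tautological
bundle. Therefore
\begin{equation}\label{flag}
c_1(\gamma_0)^n\neq0\quad\text{in }H^{2n}(F_n).
\end{equation}

We claim that for each $i$ there are a compact manifold $Y$, a continuous map
$g:\mathbb{D}\times Y\to X_i$, and a subbundle $\xi\subseteq Y\times\mathbb{C}^{n_i}$, of rank
$r$ say, such that
\begin{enumerate}
\item[(a)] $a_i(g(z,y))v=zv$ for all $z\in\mathbb{D}$, $y\in Y$ and $v\in\xi_y^\perp$;
\item[(b)] $c_r(\xi)\neq0$.
\end{enumerate}
For $i=1$, let $Y$ be a point, $g(z,y)=z$ and $\xi=0$; here (b) reads $c_0(\xi)=1\neq0$. Given
$Y$, $g$ and $\xi$ at stage $i$, write $n=n_i$ and put
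\[
Y'=F_n\times Y^n,\qquad
g'(z,p,y_1,\ldots,y_n)=\bigl(1,p,g(z,y_1),\ldots,g(z,y_n)\bigr).
\]
Let $\xi^{(k)}$ be the pullback of $\xi$ from the $k$th copy of $Y$. Inside
$Y'\times(\mathbb{C}^n\otimes\mathbb{C}^{n+1})$, set
\[
\xi'=(\mathbb{C}^n\otimes\gamma_0)\oplus\bigoplus_{k=1}^n\xi^{(k)}\otimes\gamma_k,
\qquad\text{so that}\qquad
(\xi')^\perp=\bigoplus_{k=1}^n(\xi^{(k)})^\perp\otimes\gamma_k .
\]
By \eqref{phi}, $a_{i+1}\circ g'$ acts on the $k$th summand of $(\xi')^\perp$ as
$a_i(g(z,y_k))\otimes1$, which is multiplication by $z$ there. This gives (a). The top Chern
class of $\xi'$ is
\[
c_1(\gamma_0)^n\cdot\omega,\qquad\text{where}\quad
\omega=\prod_{k=1}^n c_r(\xi^{(k)}\otimes\gamma_k).
\]
The $\gamma_k$ are trivial on a slice $\{p\}\times Y^n$, so the K\"unneth component of $\omega$
in $H^0(F_n)\otimes H^*(Y)^{\otimes n}$ is $1\otimes c_r(\xi)^{\otimes n}$. The component of
$c_1(\gamma_0)^n\cdot\omega$ in $H^{2n}(F_n)\otimes H^*(Y)^{\otimes n}$ is then
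$c_1(\gamma_0)^n\otimes c_r(\xi)^{\otimes n}$, which is non-zero by \eqref{flag} and the
inductive hypothesis. This gives (b), and proves the claim.

Now suppose that $b\in A$ is invertible and $\|b-a\|<1$. Both conditions are open, so we may
assume that $b$ lies in some $A_i$; it is then invertible in $A_i$. Let $n=n_i$, and take $Y$,
$g$ and $\xi$ from the claim. Put $d=(b-a_i)\circ g$ on $\mathbb{D}\times Y$, and extend $d$
continuously to $\mathbb{C}\times Y$ by
\[
d(z,y)=\max\{2-|z|,0\}\;d(z/|z|,y),\qquad |z|\geq1.
\]
For $(z,y)\in\mathbb{C}\times Y$, consider the linear map
\[
T(z,y):\xi_y^\perp\to\mathbb{C}^n,\qquad T(z,y)v=zv+d(z,y)v .
\]
For $|z|\leq1$ it is injective, since by (a) it is a restriction of the invertible matrix
$b(g(z,y))$. For $|z|\geq1$ it is injective because $\|d(z,y)\|<1$.

Let $L$ be the dual of the tautological line bundle over
$\mathbb{CP}^1=\mathbb{C}\cup\{\infty\}$, and let $u=c_1(L)$, so that $u\neq0$ and $u^2=0$. This
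bundle is glued from trivial bundles over $\mathbb{C}$ and over $\mathbb{CP}^1\setminus\{0\}$ by
identifying $(z,\lambda)$ in the first with $(z,\lambda/z)$ in the second. Use the first
trivialisation to regard $T$ as a map into $L^{\oplus n}$. In the second it becomes $T/z$, which
for $|z|\geq2$ is just the inclusion $\xi_y^\perp\subseteq\mathbb{C}^n$. Hence $T$ extends to a
fibrewise injective bundle map $\xi^\perp\to L^{\oplus n}$ over $\mathbb{CP}^1\times Y$. Its
cokernel $\eta$ is a vector bundle of rank $r$. Since $c(\xi^\perp)c(\xi)=1$, we get
\[
c(\eta)=c(L^{\oplus n})\,c(\xi)=(1+nu)\,c(\xi).
\]
In degree $2r+2$ this says
\[
0=c_{r+1}(\eta)=nu\otimes c_r(\xi),
\]
which contradicts (b). The invertible elements are therefore not dense in $A$, and
$\mathrm{sr}(A)>1$.
\end{proof}

\end{document}
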